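\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hf}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The signs of Hardy's $Z$-function]{A short proof that Hardy's
$Z$-function takes each sign a positive proportion of the time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M06; Secondary 11M26}
\keywords{Riemann zeta-function, Hardy's function, gaps between zeros}

\begin{abstract}
Gonek and Ivi\'c proved that the subsets of $(T,2T]$ on which Hardy's
function $Z(t)$ is positive and negative both have measure $\gg T$. Their
argument rests on Selberg's bound for a mollified second moment of
$\zeta(s)$. We give a short proof from textbook estimates, with no mollifier
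and no moment of $\zeta(s)$. It shows unconditionally that each set has
measure at least
\[
\bigl(1-\sqrt{2/3}+o(1)\bigr)T,\qquad 1-\sqrt{2/3}=0.1835\ldots .
\]
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write the functional equation of the zeta-function as
$\zeta(s)=\chi(s)\zeta(1-s)$, where $s=\sigma+it$. Hardy's function
\[
Z(t):=\chi(\hf+it)^{-1/2}\zeta(\hf+it)
\]
is real for real $t$, and it vanishes at $t$ to the same order as $\zeta(s)$
does at $\hf+it$. We are concerned with the Lebesgue measure $\mu$ of the sets
\[
I_\pm(T,H)=\bigl\{T<t\leq T+H:\ \pm Z(t)>0\bigr\}.
\]

On numerical evidence, Gonek and Ivi\'c \cite{GI} conjectured that both
measures are about $H/2$. Their main theorem is that
$\mu(I_\pm(T,T))\gg T$ for large $T$. To prove it they multiply $Z(t)$ by
Selberg's nonnegative mollifier and estimate the means of the product, of its
absolute value and of its square. The last estimate is the hard one, and they
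extract it from some thirteen pages of Selberg's memoir \cite{Sel}. (For
other treatments of Selberg's method, see \cite[Chapter X]{Tit} and
\cite{PC}.) The proof given here needs none of these three means, and it
supplies a constant.

\begin{thm}\label{thm:main}
For either choice of sign,
\[
\mu\bigl(I_\pm(T,T)\bigr)\geq\bigl(1-\sqrt{2/3}+o(1)\bigr)T
\qquad(T\to\infty).
\]
In particular, $\mu(I_+(T,T))\gg T$ and $\mu(I_-(T,T))\gg T$.
\end{thm}

Shorter intervals require no further work.

\begin{thm}\label{thm:short}
Fix $\theta$ with $3-\sqrt6=0.5505\ldots<\theta\leq1$. If $T$ is sufficiently
large and $T^\theta\leq H\leq T$, then $\mu(I_\pm(T,H))\gg_\theta H$.
\end{thm}

The idea is to sort the $N$ zeros with ordinates in $(T,2T]$ into pairs. A
zero off the critical line is paired with its mirror image, and the zeros on
the line are paired across the gaps on which $Z(t)$ has the chosen sign. If
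that sign were rare, the zeros would behave like $N/2$ double zeros, and a
certain exponential sum over them would have mean square at least about $2N$
(Lemma~\ref{lem:pairs}). But by Plancherel's theorem this mean square is at
most about $4N/3$ (Lemmas~\ref{lem:explicit} and~\ref{lem:mean}).

The ingredients have the following sources. Lemma~\ref{lem:explicit} is a form
of Landau's formula \cite{Lan}, which was made uniform by Gonek \cite{Gon}.
Lemma~\ref{lem:mean} is a version of the upper bound in Montgomery's pair
correlation theorem \cite{Mon} for the Fej\'er kernel. Unconditional forms of
that theorem are due to Aryan \cite{Ary} and to Baluyot, Goldston, Suriajaya
and Turnage-Butterbaugh \cite{BGST}. The idea of handling zeros off the line
by comparing a trace, a dimension and this mean square comes from the proof
that more than two thirds of the zeros are simple and on the critical line.
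That proof was presented by Alp\"oge and Furman \cite{AF}, who attribute it to
the AI model Claude. Our Lemma~\ref{lem:pairs} is modelled on Lamzouri's
Hilbert space version of it \cite[Section 2]{Lam1}. A count of simple zeros
does not by itself give Theorem~\ref{thm:main}, since they might occur in very
close pairs, so our lemma keeps track of the lengths of the gaps. Lamzouri has
since studied isolated zeros and small gaps \cite{Lam2,Lam3}; we have not
compared Lemma~\ref{lem:pairs} with the inequalities used there, and claim no
priority for it. Finally, Gonek and Ivi\'c themselves used alternate gaps to
obtain $\mu(I_\pm(0,T))\geq0.32909\,T$ for large $T$, assuming the Riemann
hypothesis and the pair correlation conjecture. None of the results mentioned
in this paragraph is assumed below.

\section{Lemmas for the proof of Theorem~\ref{thm:main}}

Throughout, $T$ is large, $L=\log T$ and $T^{1/2}\leq H\leq T$. All estimates
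are uniform in $H$, and for Theorem~\ref{thm:main} only $H=T$ is needed.

We first list the facts that we quote. By \cite[Lemma 12.2]{MV} we may fix
$T_1\in[T,T+1]$ and $T_2\in[T+H-1,T+H]$, neither the ordinate of a zero, with
\begin{equation}\label{eq:good}
\frac{\zeta'}{\zeta}(\sigma+iT_j)\ll L^2\qquad(-1\leq\sigma\leq2,\ j=1,2).
\end{equation}
Put $J=[T_1,T_2]$. Write the zeros with ordinates in $J$ as $\rho=\hf+iz$, and
let $\mathcal Z$ be the multiset of these complex numbers $z$. It is invariant
under conjugation, by the symmetry $\rho\mapsto1-\bar\rho$, and its real
elements are the zeros of $Z(t)$ in $J$. The Riemann--von Mangoldt formula
\cite[Theorem 9.4]{Tit} gives
\begin{equation}\label{eq:count}
|\mathcal Z|\sim N:=\frac{HL}{2\pi},
\end{equation}
and Stirling's formula gives
\begin{equation}\label{eq:chi}
-\frac{\chi'}{\chi}(\sigma+it)=L+O(1)\qquad(-1\leq\sigma\leq2,\ t\in J).
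\end{equation}
For $Y\geq2$ we have the mean value theorem \cite[Theorem 9.1]{IK}
\begin{equation}\label{eq:mvt}
\int_J\Bigl|\sum_{n\leq Y}b_nn^{-it}\Bigr|^2\dd t
=\bigl(H+O(Y)\bigr)\sum_{n\leq Y}|b_n|^2 .
\end{equation}
Lastly, Mertens' estimate $\sum_{n\leq Y}\Lambda(n)/n=\log Y+O(1)$ and partial
summation give
\begin{equation}\label{eq:mertens}
\sum_{n\leq Y}\frac{\Lambda(n)^2}{n}\leq\sum_{n\leq Y}\frac{\Lambda(n)\log n}{n}
=\hf\log^2Y+O(\log Y).
\end{equation}

The exponential sum that we study is
\[
S(u)=\sum_{z\in\mathcal Z}e^{izu}\qquad(u\in\mathbb R).
\]

\begin{lem}\label{lem:explicit}
Let $0\leq a\leq L$, $Y=2e^a$ and $P(t)=\sum_{n\leq Y}\Lambda(n)n^{-1/2-it}$.
Then for $|u|\leq a$,
\[
S(u)=\frac1{2\pi}\int_J\nu(t)e^{itu}\dd t+O\bigl(Y^{1/2}L^2\bigr),
\qquad
\nu(t):=-\frac{\chi'}{\chi}(\hf+it)-2\Re P(t).
\]
\end{lem}

\begin{proof}
Let $c=1+1/L$. By the residue theorem, $2\pi iS(u)$ is the integral of
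$(\zeta'/\zeta)(s)e^{(s-1/2)u}$ around the rectangle $1-c\leq\sigma\leq c$,
$t\in J$. On this rectangle $|e^{(s-1/2)u}|\leq Y^{|\sigma-1/2|}\ll Y^{1/2}$,
so by \eqref{eq:good} the horizontal sides contribute $O(Y^{1/2}L^2)$. On the
right and left sides, respectively, we insert the absolutely convergent
expansions
\[
\frac{\zeta'}{\zeta}(s)=-\sum_n\Lambda(n)n^{-s},\qquad
\frac{\zeta'}{\zeta}(s)=\frac{\chi'}{\chi}(s)+\sum_n\Lambda(n)n^{s-1},
\]
and integrate term by term.

If $n>Y$, then $|u\pm\log n|\geq\log2$, so that
$\int_Je^{it(u\pm\log n)}\dd t\ll1$. The two integrals involving $n$ are
therefore $O(Y^{1/2}\Lambda(n)n^{-c})$.

If $n\leq Y$, we move both integrals to the line $\sigma=\hf$. The error obeys
the same bound, because on the horizontal segments the integrands have modulus
at most
\[
\Lambda(n)n^{-1/2}(Y/n)^{|\sigma-1/2|}
\leq\Lambda(n)n^{-1/2}(Y/n)^{c-1/2}\ll Y^{1/2}\Lambda(n)n^{-c}.
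\]

Since $\sum_n\Lambda(n)n^{-c}\ll L$, these errors total $O(Y^{1/2}L)$. By
\eqref{eq:chi}, the integral involving $\chi'/\chi$ can also be moved to
$\sigma=\hf$ with error $O(Y^{1/2}L)$. The integrals on $\sigma=\hf$ add up to
$i\int_J\nu(t)e^{itu}\dd t$.
\end{proof}

For $\ell>0$ and a continuous function $F$ on $\mathbb R$, put
\[
M_\ell(F)=\biggl(\frac1{\ell^2}\int_{-\ell/2}^{\ell/2}\int_{-\ell/2}^{\ell/2}
|F(u-v)|^2\dd u\dd v\biggr)^{1/2}.
\]

\begin{lem}\label{lem:mean}
Let $\ell=\log(H/L^4)$ and $\lambda=\ell/L$. Then
\[
M_\ell(S)^2\leq\Bigl(\frac1\lambda+\frac\lambda3+o(1)\Bigr)N
\qquad(T\to\infty).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:explicit} with $0\leq a\leq\ell$, so that $Y\leq2H/L^4$.
By \eqref{eq:mvt} and \eqref{eq:mertens},
\[
\int_J|P(t)|^2\dd t\leq\hf Ha^2+O(HL).
\]
Neither $P$ nor $P^2$ has a constant term, and the coefficients of $P$ are
nonnegative with sum $O(Y^{1/2}L)$. Termwise integration therefore shows that
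$L\int_JP\dd t$ and $\int_JP^2\dd t$ are $O(YL^2)=O(H)$. Hence
\[
\int_J\bigl(L-2\Re P(t)\bigr)^2\dd t\leq H(L^2+a^2)+O(HL).
\]
Now $\nu=L-2\Re P+O(1)$ by \eqref{eq:chi}, and the $O(1)$ has norm $O(H^{1/2})$
in $L^2(J)$. The error term in Lemma~\ref{lem:explicit} has norm
$O(Y^{1/2}L^{5/2})=O((HL)^{1/2})$ in $L^2[-a,a]$. Both norms are
$o(H^{1/2}L)$, so Plancherel's theorem and the triangle inequality give
\[
\int_{-a}^a|S(u)|^2\dd u\leq(1+o(1))\frac{H}{2\pi}(L^2+a^2),
\]
uniformly in $a$. Integrating over $a$, we obtain
\begin{align*}
\ell^2M_\ell(S)^2=\int_{-\ell}^{\ell}(\ell-|u|)|S(u)|^2\dd u
&=\int_0^\ell\int_{-a}^a|S(u)|^2\dd u\dd a\\
&\leq(1+o(1))\frac{H}{2\pi}\Bigl(L^2\ell+\frac{\ell^3}{3}\Bigr),
\end{align*}
which is the stated bound.
\end{proof}

The last lemma does not involve the zeta-function.

\begin{lem}\label{lem:pairs}
Let $(z_j,w_j)$, $1\leq j\leq m$, be pairs, each consisting either of two real
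numbers or of two non-real conjugates. Let $D$ be the sum of $|z_j-w_j|$ over
the real pairs, and let $F(u)=\sum_{j}(e^{iz_ju}+e^{iw_ju})$. Then for every
$\ell>0$,
\[
2m\leq\sqrt m\,M_\ell(F)+\frac{\ell D}{2\pi}.
\]
\end{lem}

\begin{proof}
We work in $L^2[-\ell/2,\ell/2]$ with the measure $\mathrm{d}u/\ell$. The
functions $e_z(u)=e^{izu}$, $z\in\mathbb C$, satisfy
\[
e_z(u)\overline{e_{\bar z}(v)}=e^{iz(u-v)},\qquad
\langle e_z,e_{\bar z}\rangle=1.
\]
Let $\Pi$ be the orthogonal projection onto the span $V$ of the $m$ functions
$e_{z_j}+e_{w_j}$, and let $Q=1-\Pi$. With $z$ running over all $2m$ numbers,
\begin{equation}\label{eq:split}
2m=\sum_z\langle\Pi e_z,\Pi e_{\bar z}\rangle
+\sum_z\langle Qe_z,Qe_{\bar z}\rangle .
\end{equation}

Take an orthonormal basis $f_1,\dots,f_k$ of $V$, where $k\leq m$. The first
sum in \eqref{eq:split} equals
\[
\sum_z\sum_{h\leq k}\langle e_z,f_h\rangle
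\overline{\langle e_{\bar z},f_h\rangle}
=\frac1{\ell^2}\int_{-\ell/2}^{\ell/2}\int_{-\ell/2}^{\ell/2}
F(u-v)\sum_{h\leq k}\overline{f_h(u)}f_h(v)\dd u\dd v .
\]
The $k$ functions $\overline{f_h(u)}f_h(v)$ are orthonormal on the square. By
the Cauchy--Schwarz inequality, the first sum therefore has modulus at most
$\sqrt m\,M_\ell(F)$.

For the second sum, note that $Q(e_{z_j}+e_{w_j})=0$, and so
\[
Qe_{z_j}=-Qe_{w_j}=q_j,\qquad\text{where } q_j:=\hf Q(e_{z_j}-e_{w_j}).
\]
A conjugate pair thus contributes $-2\|q_j\|^2\leq0$. A real pair contributes
$2\|q_j\|^2$, which vanishes if $z_j=w_j$. Otherwise, with
$y=\hf\ell|z_j-w_j|$,
\[
2\|q_j\|^2\leq\hf\|e_{z_j}-e_{w_j}\|^2=1-\frac{\sin y}{y}\leq\frac y\pi .
\]
The last step is the inequality $\sin y\geq y(\pi-y)/\pi$. It follows on
$[0,\pi/2]$ from $\sin y\geq y-y^3/6$, on $[\pi/2,\pi]$ by symmetry, and for
$y\geq\pi$ from $\sin y\geq\pi-y$. Hence the second sum in \eqref{eq:split} is
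at most $\ell D/(2\pi)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix one of the two signs. Let $\gamma_1\leq\dots\leq\gamma_r$ be the real
elements of $\mathcal Z$, repeated according to multiplicity. On $J$ we have
\[
Z(t)=g(t)\prod_{j\leq r}(t-\gamma_j),
\]
where $g$ is real, continuous and nowhere zero, and hence of constant sign.
For $\gamma_j<t<\gamma_{j+1}$, then, $Z(t)$ has the sign of $(-1)^{r-j}g$.

Pair $\gamma_j$ with $\gamma_{j+1}$ whenever $1\leq j<r$ and $(-1)^{r-j}g$ has
the chosen sign. This selects every other $j$, so no index is used twice, and
only $\gamma_1$ and $\gamma_r$ can be left over. The selected intervals
$(\gamma_j,\gamma_{j+1})$, some of which may be empty, are disjoint subsets of
$I_\pm(T,H)$. Pair the non-real elements of $\mathcal Z$ with their
conjugates. In the notation of Lemma~\ref{lem:pairs} we then have, by
\eqref{eq:count},
\[
D\leq\mu\bigl(I_\pm(T,H)\bigr),\qquad 2m\sim N,\qquad |F(u)-S(u)|\leq2 .
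\]

Take $\ell$ and $\lambda$ as in Lemma~\ref{lem:mean}. Since $\ell\leq L$ and
$M_\ell(F)\leq M_\ell(S)+2$, Lemmas~\ref{lem:pairs} and~\ref{lem:mean} give
\[
\frac{L}{2\pi}\,\mu\bigl(I_\pm(T,H)\bigr)\geq2m-\sqrt m\,M_\ell(F)
\geq N-\sqrt{\frac N2}\sqrt{\Bigl(\frac1\lambda+\frac\lambda3\Bigr)N}+o(N).
\]
As $N=HL/(2\pi)$, this says that
\begin{equation}\label{eq:final}
\mu\bigl(I_\pm(T,H)\bigr)\geq
\biggl(1-\sqrt{\frac1{2\lambda}+\frac\lambda6}+o(1)\biggr)H .
\end{equation}
When $H=T$ we have $\lambda\to1$, and Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:short}}

If $T^\theta\leq H\leq T$, then $\theta+o(1)\leq\lambda\leq1$. The function
$1/(2\lambda)+\lambda/6$ is strictly decreasing on $(0,1]$ and equals $1$ at
$\lambda=3-\sqrt6$. For large $T$, the coefficient of $H$ in \eqref{eq:final}
therefore exceeds a positive constant depending only on $\theta$. \qed

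\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge and R. Furman,
\emph{More than two thirds of the zeta zeros are simple and on the critical
line}, arXiv:2608.13637 (2026).

\bibitem{Ary} F. Aryan,
\emph{On an extension of the Landau--Gonek formula},
J. Number Theory \textbf{233} (2022), 389--404.

\bibitem{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and
C. L. Turnage-Butterbaugh,
\emph{An unconditional Montgomery theorem for pair correlation of zeros of the
Riemann zeta-function}, Acta Arith. \textbf{214} (2024), 357--376.

\bibitem{Gon} S. M. Gonek,
\emph{An explicit formula of Landau and its applications to the theory of the
zeta-function}, Contemp. Math. \textbf{143} (1993), 395--413.

\bibitem{GI} S. M. Gonek and A. Ivi\'c,
\emph{On the distribution of positive and negative values of Hardy's
$Z$-function}, arXiv:1604.00517 (2016).

\bibitem{IK} H. Iwaniec and E. Kowalski,
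\emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{Lam1} Y. Lamzouri,
\emph{A new proof that more than $2/3$ of the zeros of the Riemann zeta
function are simple and on the critical line}, arXiv:2609.02882 (2026).

\bibitem{Lam2} Y. Lamzouri,
\emph{Isolated zeros of the Riemann zeta function and zeros of linear
combinations of Dirichlet $L$-functions}, arXiv:2610.26841 (2026).

\bibitem{Lam3} Y. Lamzouri,
\emph{The distribution of small gaps between zeros of the Riemann zeta
function}, arXiv:2611.14486 (2026).

\bibitem{Lan} E. Landau,
\emph{\"Uber die Nullstellen der Zetafunktion},
Math. Ann. \textbf{71} (1912), 548--564.

\bibitem{Mon} H. L. Montgomery,
\emph{The pair correlation of zeros of the zeta function},
Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory},
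Cambridge Univ. Press, 2007.

\bibitem{PC} A. Pearce-Crump,
\emph{Optimising Selberg's method for critical zeros},
arXiv:2609.15329 (2026).

\bibitem{Sel} A. Selberg,
\emph{On the zeros of Riemann's zeta-function},
Skr. Norske Vid. Akad. Oslo I (1942), no.~10, 1--59.

\bibitem{Tit} E. C. Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by
D. R. Heath-Brown, Oxford Univ. Press, 1986.

\end{thebibliography}

\end{document}
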